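\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\conv}{\operatorname{conv}}

\title[Euclidean structure under nonnegative curvature]{Euclidean Structure of Transitive and Unimodular Graphs with Nonnegative Lin--Lu--Yau Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
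Let $G$ be a connected graph with degrees at most $D$ and nonnegative Lin--Lu--Yau curvature. If $G$ is vertex-transitive, finite or infinite, we prove that its metric is that of a flat Finsler torus or cylinder, up to an additive error depending only on $D$. This settles the finitary structure problem left open by Brena, Hutchcroft, and M\"unch. We deduce it from a theorem that requires no automorphisms. A unimodular random graph with the same degree and curvature bounds almost surely rescales to a polyhedral normed space of some dimension $k\leq D/2$, and
\[
|B(o,r)|\sim cr^k,\qquad 0<c<\infty.
\]
The proof tests curvature at the extremal edges of harmonic potentials and integrates local potentials on a curvature-preserving cover. It uses neither Gromov's theorem nor any previous volume bound.
\end{abstract}

\maketitle

\section{Introduction}

Ollivier defined the Ricci curvature of a Markov chain through optimal transport \cite{Ollivier}, and we use the version for graphs due to Lin, Lu, and Yau \cite{LLY}. Salez proved that bounded-degree graphs of nonnegative curvature do not form expander families \cite{Salez}. His method was to pass to local limits, which are unimodular random graphs. Polynomial volume growth was obtained for transitive graphs by Brena, Hutchcroft, and M\"unch \cite{BHM}, and for all bounded-degree graphs by Bai, Cheng, and Hua \cite{BCH}. See \cite{Sharp} for sharp growth exponents and \cite{Harmonic} for recent work on harmonic functions.

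Less is known about the shape of these graphs. Brena and Bru\`e showed that a transitive graph of polynomial growth and nonnegative curvature is quasi-isometric to some $\Z^k$ \cite{BB}, and the growth hypothesis is removed by \cite{BHM}. This result rests on the structure theory of groups of polynomial growth. It gives no information about finite graphs or about graphs without symmetry. For Cayley graphs, Brena, Hutchcroft, and M\"unch found an abelian subgroup of index bounded in terms of the degree. They left open the problem of formulating and proving a finitary version of the quasi-isometry theorem for transitive graphs \cite[Section~1]{BHM}. Our first theorem solves this problem, with no multiplicative distortion.

\begin{theorem}[Flat torus theorem]\label{thm:torus}
For every $D$ there is a constant $C(D)$ with the following property. Let $G$ be a connected vertex-transitive graph, finite or infinite, of degree at most $D$ and nonnegative curvature. Then there are an integer $k\leq D/2$, a norm on $\R^k$ whose unit ball has at most $D$ extreme points, a discrete subgroup $\Lambda\leq\R^k$, and a map $\varphi:V(G)\to\R^k/\Lambda$ with $C(D)$-dense image such that
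\[
0\leq d_G(x,y)-d_{\R^k/\Lambda}(\varphi(x),\varphi(y))\leq C(D)
\qquad(x,y\in V(G)).
\]
\end{theorem}

The second theorem replaces transitivity by unimodularity. It therefore applies to every local limit of finite graphs with bounded degree and nonnegative curvature.

\begin{theorem}[Euclidean structure theorem]\label{thm:euclid}
Let $(G,o)$ be a unimodular random graph with degrees at most $D$ and nonnegative curvature. Almost surely, there are an integer $k\geq0$ with $2k\leq\min_xd_x$, a norm on $\R^k$ whose unit ball has at most $D$ extreme points, a harmonic map $\Phi:V(G)\to\R^k$, and numbers $c_o,C_o\in(0,\infty)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the image of $\Phi$ is $(2k+1)$-dense;
\item for all $r\geq1$ and $x,y\in B(o,r)$,
\[
0\leq d(x,y)-\|\Phi(x)-\Phi(y)\|\leq C_o\,r^{k/(k+1)};
\]
\item $|B(o,r)|/r^k\to c_o$ as $r\to\infty$.
\end{enumerate}
In particular, $(G,d/r,o)$ converges to $(\R^k,\|\cdot\|,0)$ in the pointed Gromov--Hausdorff sense.
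\end{theorem}

For unimodular graphs, this strengthens the known upper bounds on volume to an asymptotic formula with an integer exponent, and it identifies the scaling limit. It is a discrete counterpart of the Cheeger--Colding theorem that almost every point of a Ricci limit space is regular \cite{CC}.

Our use of extremal edges resembles the method by which Bai, Li, and Yau proved their vanishing theorem for path homology \cite{BLY}. They choose an edge where a harmonic $1$-form is largest, integrate the form to a local potential by short-cycle relations, and insert a nonlinear modification of that potential into the Laplacian formula for curvature. We test curvature at extremal edges through couplings, and use the outcome to build coordinates. Hehl and M\"unch had shown that, on a finite graph of nonnegative curvature, a harmonic $1$-form closed on cycles of length at most five attains its maximum at every vertex \cite{HM}. We prove this for all Lipschitz harmonic functions on a unimodular graph, where no maximizing edge is given in advance. The extremal edges then form families of parallel lines. By sliding a random walk along these lines, we show that harmonic functions detect every large-scale direction.

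Linear-growth harmonic functions play a similar role on manifolds in the work of Cheeger, Colding, and Minicozzi \cite{CCM}. We also use a discrete form of coupling by change of measure \cite{ATW}. The gluing of charts in Section~\ref{sec:torus} follows the pattern of local-to-global rigidity arguments for transitive graphs \cite{dlST}.

Section~\ref{sec:prelim} collects the coupling estimates, and Section~\ref{sec:extremal} studies extremal edges. Theorems~\ref{thm:euclid} and~\ref{thm:torus} are proved in Sections~\ref{sec:euclid} and~\ref{sec:torus}, respectively. Section~\ref{sec:examples} contains examples and a remaining problem.

\section{Preliminaries}\label{sec:prelim}

All graphs $G=(V,E)$ are simple and connected, have at least one edge, and have degrees $d_x\leq D$. We write $d$ for the graph distance, $B(x,r)$ for closed balls, and $N[x]=B(x,1)$. The letters $c$ and $C$ denote positive constants that depend only on $D$ and may change between occurrences.

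\subsection{Lin--Lu--Yau curvature}

Let $\Lip f$ be the Lipschitz constant of $f:V\to\R$, let $\Lip_1=\{f:\Lip f\leq1\}$, and put
\[
\Delta f(x)=\frac1{d_x}\sum_{y\sim x}\bigl(f(y)-f(x)\bigr).
\]
By a theorem of M\"unch and Wojciechowski \cite[Theorem~2.1]{MW}, the curvature of an edge is
\begin{equation}\label{eq:kappa}
\kappa(x,y)=\inf\bigl\{\Delta h(x)-\Delta h(y):h\in\Lip_1,\ h(y)-h(x)=1\bigr\}.
\end{equation}
From now on $\kappa\geq0$ on every edge. Let $P=I+\Delta/4$ be the transition operator of the lazy walk $(X_n)$, and set
\[
R_n(x)=\E_x\,d(x,X_n).
\]

\subsection{Couplings}

The next two lemmas are variants of known coupling estimates \cite{JMR,Salez,MS}. We prove the forms that we need.

\begin{lemma}\label{lem:coupling}
For all $x,y\in V$ there is a coupling $\pi_{xy}$ of $P(x,\cdot)$ and $P(y,\cdot)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_{x',y'}\pi_{xy}(x',y')d(x',y')\leq d(x,y)$;
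\item $\pi_{xy}(x,y)\geq1/4$;
\item if $x\neq y$, there are $x^+\sim x$ closer to $y$ and $y^-\sim y$ closer to $x$ such that $\pi_{xy}(x^+,y)$ and $\pi_{xy}(x,y^-)$ are at least $1/(8D)$.
\end{enumerate}
In particular, $P$ preserves $\Lip_1$.
\end{lemma}

\begin{proof}
Put $P'=I+\Delta/2$. Let $f\in\Lip_1$ be integer-valued and let $u\sim v$. If $f(v)-f(u)=1$, then \eqref{eq:kappa} gives $P'f(v)-P'f(u)\leq1$. Otherwise $f(v)\leq f(u)$, and the same bound follows from $|\Delta f|\leq1$. A general $f\in\Lip_1$ is the average of the functions $\lfloor f+\theta\rfloor\in\Lip_1$ over $\theta\in[0,1]$. Hence $P'$ preserves $\Lip_1$.

Kantorovich duality now gives a coupling of $P'(x,\cdot)$ and $P'(y,\cdot)$ of cost at most $d(x,y)$. Its average with the point mass $\delta_{(x,y)}$ is a coupling $\pi$ for $P$ that satisfies (i) and $\pi(x,y)\geq1/2$. This suffices if $x=y$.

Otherwise choose $x^+\sim x$ closer to $y$. For each $y'$, remove the mass $\pi(x^+,y')$ from each of $(x^+,y')$ and $(x,y)$, and add it to each of $(x^+,y)$ and $(x,y')$. The marginals do not change. The cost does not increase, since
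\[
d(x^+,y)+d(x,y')\leq d(x,y)+d(x^+,y').
\]
The new coupling has mass $1/(4d_x)$ at $(x^+,y)$ and at least $1/4$ at $(x,y)$. Average it with the coupling obtained by the symmetric construction at $y$.
\end{proof}

The \emph{coupled chain} $(X_m,Y_m)$ has transition laws $\pi_{xy}$. Its coordinates agree from their meeting time $\tau$ onward.

\begin{lemma}\label{lem:supermart}
Let $(S_m)$ be a nonnegative supermartingale with $S_0$ constant, and let $b_m\in[0,1]$ be adapted. Suppose that, whenever $b_m>0$, the conditional probability of $S_{m+1}\leq S_m-b_m$ is at least $1/(8D)$. Then
\[
\E\sum_{m<n}b_m^2\leq17DS_0\sqrt n.
\]
\end{lemma}

\begin{proof}
Let $L=\sqrt n$ and $\psi(s)=L^2-(L-s)_+^2$. This function is concave and nondecreasing, and $0\leq\psi(s)\leq2Ls$ for $s\geq0$. For $s'\leq s\leq L$, the value $\psi(s')$ lies $(s-s')^2$ below the tangent line at $s$. The conditional mean of $\psi(S_{m+1})$ is therefore at most
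$\psi(S_m)-b_m^2\one_{\{S_m\leq L\}}/(8D)$.
So the times with $S_m\leq L$ contribute at most $16DLS_0$ to the expected sum. By Markov's inequality, the other times contribute at most $nS_0/L$.
\end{proof}

Take $S_m=d(X_m,Y_m)$ and $b_m=\one_{\{m<\tau\}}$. For the coupled chain started at an edge $x\sim y$, we obtain
\begin{equation}\label{eq:tau}
\E(\tau\wedge n)\leq17D\sqrt n,\qquad
\|P^n(x,\cdot)-P^n(y,\cdot)\|_{\mathrm{TV}}\leq\Prob(\tau>n)\leq\frac{17D}{\sqrt n}.
\end{equation}
As observed in \cite{BHM}, for $f\in\Lip_1$ the martingale $P^{n-m}f(X_m)$ has increments bounded by $2$. Hence
\begin{equation}\label{eq:second}
\E_x\,d(x,X_n)^2\leq R_n(x)^2+4n.
\end{equation}

We shall also steer one walk toward another. Let $0<\eps\leq1/4$. For $x\neq z$, fix a neighbor $x^*$ of $x$ closer to $z$ and put
\[
\pi^\eps_{xz}=\pi_{xz}+\eps\bigl(\delta_{(x^*,z)}-\delta_{(x,z)}\bigr).
\]
Put $\pi^\eps_{xx}=\pi_{xx}$. In the resulting \emph{steered chain} $(X_m,Z_m)$, the second coordinate is the lazy walk. The distance has increments bounded by $2$ and drift at most $-\eps$ until it vanishes, after which it remains zero. Thus
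\begin{equation}\label{eq:steer}
\Prob(X_n\neq Z_n)\leq\frac{d(X_0,Z_0)}{\eps n},\qquad
\E\,d(X_n,Z_n)^2\leq d(X_0,Z_0)^2+4n.
\end{equation}

\begin{lemma}[Change of measure]\label{lem:tilt}
Let $K$ be a Markov kernel on a countable set. Let $(\xi_m)$ be an adapted process with a fixed starting point, whose conditional step laws $q_m$ have relative error at most $\eps$, meaning that
$|q_m-K(\xi_m,\cdot)|\leq\eps K(\xi_m,\cdot)$.
For every $[0,1]$-valued function $h$ of the first $n$ steps,
\[
\E h\leq e^{n\eps^2/2}(\E_Kh)^{1/2},
\]
where $\E_K$ refers to the chain with kernel $K$ and the same starting point.
\end{lemma}

\begin{proof}
By averaging, the step laws conditioned only on the past of $\xi$ satisfy the same bound. The density of the path law is then a product of $n$ factors. Under $\E_K$, each has conditional mean one and conditional second moment at most $1+\eps^2$. Apply the Cauchy--Schwarz inequality.
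\end{proof}

\subsection{Unimodular random graphs}

A random rooted graph is \emph{unimodular} if it satisfies the mass-transport principle
\[
\E\sum_xT(G,o,x)=\E\sum_xT(G,x,o)
\]
for every nonnegative measurable isomorphism-invariant function $T$. We use the following standard facts \cite{AL}. Local limits of uniformly rooted finite graphs are unimodular. A property holding almost surely at the root holds almost surely at every vertex. Under the equivalent law obtained by biasing by $d_o$, with expectation $\widehat\E$, the sequence $(G,X_m)$ is stationary, and $(G,X_0,X_1)$ has the same law as $(G,X_1,X_0)$. The suprema considered below are suprema of Borel functions over Borel parameter sets, so they are measurable for the completed law.

The following displacement estimate follows the argument of M\"unch and Salez for finite chains \cite{MS}.

\begin{lemma}\label{lem:liminf}
If $(G,o)$ is unimodular, then almost surely
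\[
\liminf_{j\to\infty}2^{-j/2}R_{2^j}(x)<\infty\qquad(x\in V).
\]
\end{lemma}

\begin{proof}
Stationarity, followed by the symmetry between $X_0$ and $X_1$, gives
\begin{align*}
\widehat\E R_{n+1}(o)-\widehat\E R_n(o)
&=\widehat\E\sum_zP^n(X_1,z)\bigl(d(X_0,z)-d(X_1,z)\bigr)\\
&\leq\frac12\widehat\E\sum_z\bigl|P^n(X_1,z)-P^n(X_0,z)\bigr|.
\end{align*}
By \eqref{eq:tau}, $\widehat\E R_n(o)\leq C\sqrt n$. Now use Fatou's lemma.
\end{proof}

\section{Extremal edges of harmonic potentials}\label{sec:extremal}

Let $\cH$ be the space of Lipschitz harmonic functions modulo constants, with norm $\Lip$. For $F\in\cH$ of norm one, define the \emph{slack} at $x$ by
\[
s_F(x)=1-\max_{y\sim x}\bigl(F(y)-F(x)\bigr)\in[0,1].
\]

\subsection{An extremal edge at every vertex}

\begin{proposition}\label{prop:slack}
Suppose that $R_n(o)\leq K_0\sqrt n$ for all $n$ in an infinite set $\mathcal N$. For every $F\in\cH$ of norm one,
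\[
\frac1n\sum_{m=n}^{2n-1}P^m(s_F^2)(o)\longrightarrow0\qquad(n\in\mathcal N,\ n\to\infty).
\]
\end{proposition}

\begin{proof}
Put $e(x,y)=d(x,y)-F(y)+F(x)\geq0$. Write $d_m$ and $e_m$ for the values of $d$ and $e$ at $(X_m,Y_m)$. For the coupled chain, $d_m-e_m$ is a martingale and $e_m$ is a supermartingale. Fix $\eta\in(0,1/2)$.

\medskip
\noindent\emph{Step 1: stretching an almost extremal edge.}
We claim that, for all large $n\in\mathcal N$, there is a pair $(\bar x,\bar y)$ with
\begin{equation}\label{eq:pair}
d(\bar x,\bar y)\geq c_1\sqrt n,\qquad
e(\bar x,\bar y)\leq C\eta\sqrt n,\qquad
d(o,\bar x)\leq K_1\sqrt n,
\end{equation}
where $c_1=1/(68D)$ and $K_1$ depends only on $D$ and $K_0$.

Start the coupled chain at an edge $(x_0,y_0)$ with $e(x_0,y_0)\leq\eta$. Then $\E e_n\leq\eta$ and $\E d_n\geq1/2$. By \eqref{eq:tau},
\[
\E d_n^2\leq1+4\E(\tau\wedge n)\leq C\sqrt n,\qquad
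\E\bigl[d_n;\,d_n<c_1\sqrt n\bigr]\leq\frac14.
\]
The Cauchy--Schwarz inequality gives $\Prob(d_n\geq c_1\sqrt n)\geq c_2/\sqrt n$, with $c_2=c_2(D)>0$.

Let $f=d(o,\cdot)$ and $M_m=P^{n-m}f(X_m)-P^nf(x_0)$. Since $\E M_{\tau\wedge n}^2\leq4\E(\tau\wedge n)$, there is $K=K(D)$ with
\[
\Prob\bigl(\tau>n,\ M_n>K\sqrt n\bigr)\leq\frac{c_2}{3\sqrt n}.
\]
The event $e_n>3\eta\sqrt n/c_2$ also has probability at most $c_2/(3\sqrt n)$. Some outcome with $d_n\geq c_1\sqrt n$ therefore avoids both events. Since $P^nf(x_0)\leq R_n(o)+d(o,x_0)$, this outcome satisfies \eqref{eq:pair} with $K_1=K+K_0+1$ when $n$ is large.

\medskip
\noindent\emph{Step 2: moving the pair to a typical location.}
Fix $a\geq1$, put $\eps=a/\sqrt n$, and take $n$ large. We define a chain $(X_m,Y_m,Z_m)$ started at $(\bar x,\bar y,o)$. From the state $(x,y,z)$, the pair $(X,Z)$ moves according to $\pi^\eps_{xz}$, and the pair $(X,Y)$ moves according to
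\begin{multline}\label{eq:perturbed}
\pi_{xy}+\eps\one_{\{x\neq z\}}\bigl(\pi_{xy}(\,\cdot\mid x'=x^*)-\delta_{(x,y)}\bigr)\\
+3\eps\one_{\{x\neq y\}}\bigl(\delta_{(x,y)}-\delta_{(x,y^-)}\bigr).
\end{multline}
The two laws have the same first marginal, so they can be glued. By Lemma~\ref{lem:coupling}, the law \eqref{eq:perturbed} has relative error at most $24D\eps$ with respect to $\pi_{xy}$. The process $Z$ is the lazy walk from $o$, and \eqref{eq:steer} gives $\Prob(X_n\neq Z_n)\leq K_1/a$.

Let $\tau$ still denote the meeting time of $X$ and $Y$. Define
\[
g(x,y)=d(x,y)-\sum_{x',y'}\pi_{xy}(x',y')d(x',y')\in[0,2],\qquad
A_m=\sum_{j<m}g(X_j,Y_j).
\]
The process $W_m=d_m+A_m$ has increments bounded by $4$. Before $\tau$, its drift is at least $-2\eps+3\eps=\eps$. The inequality $e^u\leq1+u+u^2$ for $|u|\leq1$ shows that $\exp(-\eps W_{m\wedge\tau}/16)$ is a supermartingale. Since $W_\tau=A_\tau$,
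\[
\Prob(\tau\leq2n)\leq e^{-ac_1/32}+\Prob(A_{2n}\geq d_0/2).
\]
Consequently,
\begin{multline}\label{eq:slackbound}
\frac1n\sum_{m=n}^{2n-1}\E s_F(Z_m)^2
\leq\frac{K_1}a+e^{-ac_1/32}\\
+\Prob(A_{2n}\geq d_0/2)
+\E\,\frac1n\sum_{m=n}^{2n-1}s_F(X_m)^2\one_{\{m<\tau\}}.
\end{multline}

We first estimate the last two terms for the unperturbed coupled chain from $(\bar x,\bar y)$. For that chain, $e_m+A_m$ is a martingale, so $\E A_{2n}\leq e_0$. Also, the move from $(x,y)$ to $(x^+,y)$ lowers $e$ by at least $s_F(x)$. Thus Lemma~\ref{lem:supermart} applies with $S_m=e_m$ and $b_m=s_F(X_m)\one_{\{m<\tau\}}$. By \eqref{eq:pair}, both terms are at most $C\eta$.

For the perturbed chain, Lemma~\ref{lem:tilt} bounds them by $Ce^{Ca^2}\sqrt\eta$. In \eqref{eq:slackbound}, let $n\to\infty$ along $\mathcal N$, then $\eta\to0$, and finally $a\to\infty$.
\end{proof}

\begin{proposition}\label{prop:extremal}
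If $(G,o)$ is unimodular, then almost surely $\dim\cH\leq D$ and
\begin{equation}\label{eq:extremal}
\max_{y\sim x}\bigl(F(y)-F(x)\bigr)=\Lip F\qquad(x\in V,\ F\in\cH).
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:liminf} supplies the hypothesis of Proposition~\ref{prop:slack}. For a finite-dimensional subspace $U\subseteq\cH$, let $s_U$ be the supremum of $s_F$ over the unit sphere of $U$, with $s_{\{0\}}=0$. We have $|s_F-s_{F'}|\leq\Lip(F-F')$. Using finite nets in the unit sphere, we see that the conclusion of Proposition~\ref{prop:slack} holds for $s_U$.

If $\dim U>D$, then for each $x$ some nonzero element of $U$ is constant on $N[x]$. This would give $s_U\equiv1$. Hence $\dim\cH\leq D$, and we may take $U=\cH$.

By Birkhoff's theorem, the averages of $s_{\cH}(X_m)^2$ over $n\leq m<2n$ converge almost surely to a limit with mean $\widehat\E s_{\cH}(o)^2$. By bounded convergence and the first paragraph, this limit has conditional mean zero given $(G,o)$. Thus $s_{\cH}$ vanishes almost surely at the root, and hence everywhere.
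\end{proof}

\subsection{Harmonic coordinates and parallel lines}

Assume \eqref{eq:extremal}, and put $k=\dim\cH$. Give $\cH^*$ the dual norm, with unit ball $\cB$, and define the harmonic $1$-Lipschitz map
\[
\Phi:V\to\cH^*,\qquad\Phi(x)(F)=F(x)-F(o).
\]
Its differences do not depend on $o$. Comparing support functions, \eqref{eq:extremal} becomes
\begin{equation}\label{eq:hull}
\conv\{\Phi(y)-\Phi(x):y\sim x\}=\cB\qquad(x\in V).
\end{equation}
Thus every extreme point of $\cB$ is an increment of $\Phi$ at every vertex. A centrally symmetric $k$-dimensional polytope has at least $2k$ extreme points, so $2k\leq\min_xd_x$.

\begin{lemma}[Straight walks]\label{lem:straight}
Let $\Phi$ be any map to a $k$-dimensional normed space that satisfies \eqref{eq:hull}. For every vertex $x$ and vector $p\neq0$, there is a walk $x=x_0,\ldots,x_\ell$ with $\ell=\lfloor\|p\|\rfloor$ and
\[
\bigl\|\Phi(x_j)-\Phi(x)-jp/\|p\|\bigr\|\leq2k\qquad(0\leq j\leq\ell).
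\]
In particular, $\Phi(x_\ell)$ is within $2k+1$ of $\Phi(x)+p$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem in a facet of $\cB$, the vector $p/\|p\|$ is a convex combination $\sum a_iu_i$ of at most $k$ extreme points. Let $n_i(j)$ count the uses of the increment $u_i$ in the first $j$ steps. At step $j+1$, use an index maximizing $(j+1)a_i-n_i(j)$; this maximum is positive. The numbers $ja_i-n_i(j)$ then exceed $-1$ and sum to zero. Their absolute values sum to at most $2k$.
\end{proof}

For $p=0$ we use the trivial walk. Choose extreme points $v_1,\ldots,v_k$ of $\cB$ that maximize the absolute determinant, and let $F_1,\ldots,F_k\in\cH$ be the dual basis. Cramer's rule gives $\Lip F_i=1$. Call $x$ and $y$ \emph{$i$-aligned} if
\[
\Phi(y)-\Phi(x)=\pm d(x,y)v_i.
\]
In that case $d(x,y)=|F_i(y)-F_i(x)|$, and $F_j(x)=F_j(y)$ for $j\neq i$.

\begin{lemma}\label{lem:aligned}
Let $x$ and $y$ be $i$-aligned.
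\begin{enumerate}[label=\textup{(\roman*)}]
\item The coupling $\pi_{xy}$ is supported on $i$-aligned pairs.
\item The vertex $y$ has neighbors $y^\uparrow$ and $y^\downarrow$, both $i$-aligned with $x$, whose images are $\Phi(y)+v_i$ and $\Phi(y)-v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi(y)-\Phi(x)=d(x,y)v$ with $v=\pm v_i$. Choose $F\in\cH$ of norm one whose maximum on the polytope $\cB$ is attained only at $v$. The nonnegative function $d(x',y')-F(y')+F(x')$ has nonpositive mean under $\pi_{xy}$. It therefore vanishes on the support, which proves (i).

A step from $y$ with increment $v$ preserves alignment, because $\Phi$ is $1$-Lipschitz. If $x=y$, this applies to both signs. Otherwise, the increments along a geodesic from $x$ to $y$ lie in $\cB$ and average to the extreme point $v$, so they all equal $v$. The penultimate vertex of that geodesic is the second required neighbor.
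\end{proof}

\begin{lemma}[Sliding]\label{lem:slide}
For all $x,y\in V$, there is a walk from $x$ on which $\|\Phi-\Phi(x)\|\leq2k$ and which ends within distance $k(\|\Phi(y)-\Phi(x)\|+1)$ of $y$.
\end{lemma}

\begin{proof}
Begin with any walk from $x$ to $y$, allowing stationary steps, and modify it successively for $i=1,\ldots,k$. Given the current walk $(w_j)$, we construct $w'_j$, $i$-aligned with $w_j$, such that $w'_0=x$ and $|F_i(w'_j)-F_i(x)|\leq1$. By Lemma~\ref{lem:aligned}(i), some $w''_j\in N[w'_j]$ is $i$-aligned with $w_{j+1}$. At most one step from Lemma~\ref{lem:aligned}(ii) leads from $w''_j$ to a suitable $w'_{j+1}$.

On the new walk $w'_0,w''_0,w'_1,\ldots$ we have $|F_i-F_i(x)|\leq2$, and the other coordinates take the same values as before. The endpoint has moved by at most $|F_i(y)-F_i(x)|+1$. After $k$ stages we obtain both assertions.
\end{proof}

\section{The Euclidean structure theorem}\label{sec:euclid}

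In this section $(G,o)$ is unimodular, and we work on the event where Lemma~\ref{lem:liminf} and Proposition~\ref{prop:extremal} hold.

\subsection{Cancelling a drift along parallel lines}

Define
\[
\omega_n(x)=\sup\Bigl|\sum_{y\in N[x]}\sigma(y)P^mf(y)\Bigr|,\qquad
\bar\omega_n(x)=\frac1n\sum_{j<n}P^j\omega_n(x).
\]
The supremum is over $m\geq n$, $f\in\Lip_1$, and $\sigma:N[x]\to\R$ with
\[
\sum_y|\sigma(y)|\leq1,\qquad\sum_y\sigma(y)=0,\qquad\sum_y\sigma(y)\Phi(y)=0.
\]
The numbers $\omega_n(x)$ lie in $[0,1]$ and are nonincreasing in $n$.

\begin{lemma}\label{lem:omega}
Almost surely, $\bar\omega_n(x)\to0$ for every $x$.
\end{lemma}

\begin{proof}
Let $u$ be a pointwise limit of functions $P^{m_j}f_j-P^{m_j}f_j(x)$, with $f_j\in\Lip_1$ and $m_j\to\infty$. Since $\Delta P^mf=P^m\Delta f$ and $|\Delta f|\leq1$, \eqref{eq:tau} shows that $\Delta u$ is a constant $\beta$. Then
\[
n|\beta|/4=|P^nu(x)-u(x)|\leq R_n(x),
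\]
so $\beta=0$ by Lemma~\ref{lem:liminf}. Thus $u\in\cH$, and every admissible $\sigma$ annihilates $u$. By compactness, $\omega_n(x)\to0$.

For fixed $N$, monotonicity and Birkhoff's theorem give
$\widehat\E\limsup_n\bar\omega_n(o)\leq\widehat\E\omega_N(o)$.
Let $N\to\infty$.
\end{proof}

In the next estimate it is essential that $C_0$ does not depend on $L$.

\begin{proposition}\label{prop:drift}
There is $C_0=C_0(D)$ with the following property. For every $L\geq1$ there are $C_L$ and $n_L$, depending only on $L$ and $D$, such that
\[
|P^{2n}f(x)-P^{2n}f(z)|\leq C_0\bigl(\|\Phi(x)-\Phi(z)\|+\sqrt n\bigr)+C_L\sqrt{n\,\bar\omega_n(x)}
\]
whenever $n\geq n_L$, $d(x,z)\leq L\sqrt n$, and $f\in\Lip_1$.
\end{proposition}

\begin{proof}
Let $(Y^0,Z)$ be the steered chain from $(x,z)$, with $\eps=L(L^2+4)/\sqrt n$. By \eqref{eq:steer} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:close}
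\E\,d(Y^0_n,Z_n)\leq\sqrt n.
\end{equation}
Put $\eps_i=4D(1+4D)^i\eps$, and take $n$ so large that $\eps_k\leq1/5$. The steps of $Y^0$ have relative error at most $\eps_0$ with respect to $P$. We construct processes $Y^1,\ldots,Y^k$ from $x$ with three properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y^{i-1}_m$ and $Y^i_m$ are always $i$-aligned;
\item the steps of $Y^i$ have relative error at most $\eps_i$ with respect to $P$;
\item $F_j(Y^i_m)$ is a martingale for $j\leq i$.
\end{enumerate}

Condition on the whole past. Let $u$ and $y$ be the current positions of $Y^{i-1}$ and $Y^i$, and suppose that the step law $q$ of $Y^{i-1}$ has been defined. Consider
\[
\pi(u',y')=\frac{q(u')}{P(u,u')}\,\pi_{uy}(u',y').
\]
This law has first marginal $q$ and is supported on $i$-aligned pairs. Its second marginal has relative error at most $\eps_{i-1}$. Since $F_i$ is harmonic, the mean $\beta$ of $F_i(y')-F_i(y)$ satisfies
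\[
|\beta|\leq\eps_{i-1}\leq(1-\eps_{i-1})/4\leq\pi(u,y).
\]
Move mass $|\beta|$ from $(u,y)$ to $(u,y^\downarrow)$ if $\beta>0$, and to $(u,y^\uparrow)$ otherwise. This cancels the drift of $F_i$, preserves alignment and the first marginal, and increases the relative error by at most $4D\eps_{i-1}$. For $j\neq i$, the increments of $F_j$ along $Y^i$ and $Y^{i-1}$ agree. Gluing the successive couplings gives (a)--(c).

By alignment,
\[
d(Y^{i-1}_n,Y^i_n)=|F_i(Y^k_n)-F_i(Y^0_n)|.
\]
Both $F_i(Y^k_m)$ and $F_i(Z_m)$ are martingales with increments bounded by one. By \eqref{eq:close}, the expectation of the displayed distance is at most $\|\Phi(x)-\Phi(z)\|+3\sqrt n$. Since $P^nf\in\Lip_1$ and $\E P^nf(Z_n)=P^{2n}f(z)$,
\begin{equation}\label{eq:half1}
|\E P^nf(Y^k_n)-P^{2n}f(z)|\leq k\|\Phi(x)-\Phi(z)\|+(3k+1)\sqrt n.
\end{equation}

The difference between the step law of $Y^k$ and $P(Y^k_m,\cdot)$ has total mass zero and $\ell^1$-norm at most $\eps_k$. By (c), it annihilates $\Phi$. Summing the expected increments of $P^{2n-m}f(Y^k_m)$ and applying Lemma~\ref{lem:tilt}, we get
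\[
|\E P^nf(Y^k_n)-P^{2n}f(x)|
\leq\eps_k\sum_{m<n}\E\,\omega_n(Y^k_m)
\leq n\eps_ke^{n\eps_k^2/2}\sqrt{\bar\omega_n(x)}.
\]
The quantity $\eps_k\sqrt n$ is bounded in terms of $L$ and $D$. Together with \eqref{eq:half1}, this proves the proposition.
\end{proof}

\subsection{Properness of the harmonic coordinates}

\begin{lemma}\label{lem:diffusive}
There is $C_1=C_1(D)$ such that, almost surely, for every $x$ we have $R_{2n}(x)\leq3C_1\sqrt n$ for all sufficiently large powers of two $n$.
\end{lemma}

\begin{proof}
Fix $K$ and suppose that $R_{2n}(x)\leq K\sqrt n$. For $f=d(x,\cdot)$,
\[
R_{4n}(x)-R_{2n}(x)=\E_x\bigl[P^{2n}f(X_{2n})-P^{2n}f(x)\bigr].
\]
Put $L=K^2+8$. The integrand is at most $d(x,X_{2n})$. By \eqref{eq:second}, the event $d(x,X_{2n})>L\sqrt n$ therefore contributes at most $\sqrt n$. On its complement we use Proposition~\ref{prop:drift}, Lemma~\ref{lem:omega}, and the martingale bound $\E_x\|\Phi(X_{2n})-\Phi(x)\|\leq k\sqrt{2n}$. For $n$ beyond a threshold depending on $G$, $x$, and $K$, we obtain
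\[
R_{4n}(x)\leq R_{2n}(x)+C_1\sqrt n,
\]
with $C_1$ depending only on $D$.

Thus $\rho(n)=R_{2n}(x)/\sqrt n$ satisfies $\rho(2n)\leq(\rho(n)+C_1)/\sqrt2$ whenever $n$ is large and $\rho(n)\leq K$. By Lemma~\ref{lem:liminf}, we can choose $K\geq3C_1$ so that $\rho(n)\leq K$ for infinitely many powers of two. The recursion then applies to every later power of two, and $\limsup\rho(n)\leq C_1/(\sqrt2-1)<3C_1$.
\end{proof}

\begin{proposition}\label{prop:proper}
Almost surely, every bounded subset of $\cH^*$ has finite preimage under $\Phi$.
\end{proposition}

\begin{proof}
Put $L=3(C_0+6C_1+1)$, and fix integers $N\geq n_L$ and $K\geq1$. Call $x$ \emph{good} if
\[
R_{2n}(x)\leq3C_1\sqrt n\quad\text{and}\quad\bar\omega_n(x)\leq C_L^{-2}
\]
for every power of two $n\geq N$.

Let $x,z$ be good with $\|\Phi(x)-\Phi(z)\|\leq2K$, and suppose that $t=d(x,z)>L\sqrt N$. Choose a power of two $n$ with $L\sqrt{n/2}<t\leq L\sqrt n$. For $f=d(x,\cdot)$,
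\[
P^{2n}f(z)-P^{2n}f(x)\geq t-R_{2n}(z)-R_{2n}(x).
\]
Proposition~\ref{prop:drift} gives
\[
t\leq2C_0K+\frac L3\sqrt n\leq2C_0K+\frac t2.
\]
Hence in all cases $d(x,z)\leq\max\{L\sqrt N,4C_0K\}$.

Let each vertex $y$ send unit mass to every good $x$ with $\|\Phi(x)-\Phi(y)\|\leq K$. The mass sent from a vertex is bounded in terms of $D$, $N$, and $K$. By mass transport, every good vertex almost surely receives finite mass. By Lemmas~\ref{lem:omega} and~\ref{lem:diffusive}, the root is good for some $N$. As $K$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Volume and distance}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
The assertions about $k$ and the norm follow from \eqref{eq:hull}, and (i) follows from Lemma~\ref{lem:straight}. Since $k$ does not depend on the root, we may condition on its value. If $k=0$, then $G$ is finite by Proposition~\ref{prop:proper}, and we are done. Assume $k\geq1$.

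\medskip
\noindent\emph{Counting vertices in harmonic coordinates.}
We use the standard inversion of a Palm measure. Choose $(v_1,\ldots,v_k)$ uniformly among the finitely many admissible bases, and use it to identify $\cH^*$ with $\R^k$. The measure $\xi=\sum_y\delta_{\Phi(y)}$ is locally finite and charges every point of $\Z^k$. Let $Q=[-1,1]^k$ and $\theta_u\xi=\xi(u+\cdot)$. Define a finite measure $\nu$ on locally finite measures by
\[
\nu(h)=\E\int_Q\frac{h(\theta_u\xi)}{\xi(u+Q)}\,du.
\]
For $w\in\R^k$ and $h\geq0$, send from $x$ to $y$ the mass
\[
\int_{\R^k}h(\theta_{u+w}\xi)\,
\frac{\one_{\{\Phi(x)\in u+Q\}}\one_{\{\Phi(y)\in u+w+Q\}}}{\xi(u+Q)\,\xi(u+w+Q)}\,du,
\]
averaged over the basis. This does not depend on the root. The expected masses sent and received by $o$ are $\nu(h\circ\theta_w)$ and $\nu(h)$, so $\nu$ is translation invariant. Its intensity is finite, since the $\nu$-integral of $\xi(Q)$ is $2^k$.

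The spatial ergodic theorem states that, for a stationary random measure of finite intensity, the densities in an increasing sequence of bounded convex sets with inradius tending to infinity converge almost surely to a finite limit independent of the sequence \cite[Corollary~10.19]{Kallenberg}. Apply it to the integer dilates of all rational polytopes with $0$ in their interior. The conclusion is unaffected by translating the measure, so it holds almost surely for $\xi$ itself. Approximating $\cB$ from inside and outside gives
\begin{equation}\label{eq:count}
\bigl|\{y:\|\Phi(y)\|\leq r\}\bigr|\sim c_or^k.
\end{equation}
Here $c_o>0$ because $\xi$ charges every point of $\Z^k$.

\medskip
\noindent\emph{Comparing distances.}
Let $x,y\in B(o,r)$ and put $t=d(x,y)-\|\Phi(x)-\Phi(y)\|\in[0,2r]$. We may assume that $t$ exceeds a large constant depending on $D$. Lemma~\ref{lem:straight} gives $z$ with
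\[
d(x,z)\leq\|\Phi(x)-\Phi(y)\|,\qquad\|\Phi(z)-\Phi(y)\|\leq2k+1.
\]
In particular, $d(y,z)\geq t$.

Put $s=t/(4k+4)$, and let $\|p-\Phi(y)\|\leq s$. The same lemma gives $y'$ with $d(y,y')\leq s$ and $\|\Phi(y')-p\|\leq2k+1$. Apply Lemma~\ref{lem:slide} to $(y',z)$. The resulting walk ends at distance at least
\[
t-s-k(s+2k+2)\geq t/2
\]
from $y'$. Thus at least $t/2$ vertices have image within $4k+1$ of $p$. There are at least $ct^k$ such points $p$ with mutual distances greater than $8k+2$. By \eqref{eq:count}, $t^{k+1}=O(r^k)$, which proves (ii).

By (ii), $\|\Phi(y)\|/d(o,y)\to1$ as $d(o,y)\to\infty$. Hence \eqref{eq:count} gives (iii). The Gromov--Hausdorff convergence follows from (ii) and Lemma~\ref{lem:straight}.
\end{proof}

\begin{corollary}[Most vertices are regular]\label{cor:finite}
For all $D$ and $\eps>0$ there is $r_0$ with the following property. Let $G$ be finite, with degrees at most $D$ and nonnegative curvature. For all but at most $\eps|V|$ vertices $x$, there is an integer $r\in[1/\eps,r_0]$ such that $B(x,r)$ is within Gromov--Hausdorff distance $\eps r$ of an $r$-ball in a normed space of dimension at most $D/2$.
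\end{corollary}

\begin{proof}
Otherwise, take counterexamples with $r_0\to\infty$ and pass to a local limit. It is unimodular and has nonnegative curvature. By Theorem~\ref{thm:euclid}, for some $r_1$ its root has a suitable radius $r\leq r_1$ with probability greater than $1-\eps$. This event is determined by $B(o,2r_1)$, a contradiction.
\end{proof}

\section{The flat torus theorem}\label{sec:torus}

A transitive graph of nonnegative curvature is amenable, and hence unimodular by the theorem of Soardi and Woess \cite{SW}; see \cite[Section~2]{BHM}. The preceding sections therefore apply to it. Its automorphisms act on $\cH^*$ by affine isometries, and $\Phi$ is equivariant. By Proposition~\ref{prop:proper} and transitivity, vertices whose images are within $2k+1$ lie at uniformly bounded distance. Lemma~\ref{lem:straight} then gives
\[
\Theta(G):=\sup_{x,y}\bigl(d(x,y)-\|\Phi(x)-\Phi(y)\|\bigr)<\infty.
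\]

\subsection{Integrating local potentials}

Let $X_{\leq5}(G)$ be the complex formed by filling all simple cycles of $G$ of length at most five.

\begin{proposition}\label{prop:uniform}
If $G$ is transitive and $X_{\leq5}(G)$ is simply connected, then $\Theta(G)$ is bounded in terms of $D$.
\end{proposition}

\begin{proof}
Suppose that $G_j$ are such graphs with $\Theta(G_j)\to\infty$. A subsequence converges locally to a transitive graph $G_\infty$ of nonnegative curvature. Let $\Phi:V(G_\infty)\to\cH^*$ be its harmonic coordinate map, of dimension $k$. Put
\[
\theta=4k+4+\lceil\Theta(G_\infty)\rceil,\qquad r=2\theta+2.
\]
By transitivity and K\"onig's lemma, there is $\rho\geq r$ such that every rooted isomorphism between $\rho$-balls of $G_\infty$ agrees on the concentric $r$-ball with an automorphism. Fix $G=G_j$ with $j$ so large that each ball $B(x,\rho+1)$ has a rooted isomorphism $\phi_x$ onto a ball of $G_\infty$. We show that $\Theta(G)\leq\theta$, which is a contradiction.

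\medskip
\noindent\emph{A global potential.}
Consider the local potentials $\Psi_x=\Phi\circ\phi_x$. For $x\sim y$, the choice of $\rho$ gives an affine isometry $g_{xy}$ with $\Psi_x=g_{xy}\circ\Psi_y$ on $B(y,r)$. Around a closed walk of length at most five based at $x$, the product of these isometries fixes $\Psi_x(N[x])$ pointwise. That set affinely spans $\cH^*$ by \eqref{eq:hull}, so the product is the identity.

Simple connectivity now gives affine isometries $g_x$ with $g_y=g_xg_{xy}$ for $x\sim y$. Put $\Psi(x)=g_x\Psi_x(x)$. Following geodesics from $x$ shows that $\Psi=g_x\circ\Psi_x$ on $B(x,r)$. Hence $\Psi$ is harmonic and $1$-Lipschitz, satisfies \eqref{eq:hull}, and has the property
\begin{equation}\label{eq:gap}
d(u,v)\leq r,\quad\|\Psi(u)-\Psi(v)\|\leq4k+4
\quad\Longrightarrow\quad d(u,v)\leq\theta.
\end{equation}

\medskip
\noindent\emph{A global distance bound.}
Fix $x$ and normalize $\Psi(x)=0$. For each $y$, let $\gamma^y$ be a walk from $x$ given by Lemma~\ref{lem:straight} for the vector $\Psi(y)$. Extend it constantly after its endpoint $\hat y$. The point $\Psi(\gamma^y_m)$ is within $2k+1$ of the radial retraction of $\Psi(y)$ onto the ball of radius $m$. This retraction is $2$-Lipschitz in any normed space. For $y\sim y'$, it follows that
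\[
\|\Psi(\gamma^y_m)-\Psi(\gamma^{y'}_m)\|\leq4k+4\qquad(m\geq0).
\]
Induction on $m$ and \eqref{eq:gap} give $d(\hat y,\hat y')\leq\theta$.

If also $d(y,\hat y)\leq\theta$, then $d(y',\hat y')\leq2\theta+1$, and \eqref{eq:gap} improves this to $\theta$. Since $\hat x=x$ and $G$ is connected, $d(y,\hat y)\leq\theta$ for all $y$. Thus
\[
d(x,y)\leq\|\Psi(y)-\Psi(x)\|+\theta.
\]
The composition of $\Psi$ with a linear functional of norm one is a $1$-Lipschitz harmonic function on $G$. So the harmonic coordinates of $G$ separate points at least as much as $\Psi$ does, and $\Theta(G)\leq\theta$.
\end{proof}

\subsection{Descending from the universal cover}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $\widetilde G$ be the one-skeleton of the universal cover of $X_{\leq5}(G)$. Each edge of $\widetilde G$ has the same curvature as its image in $G$. This is the mechanism of Hehl and M\"unch \cite{HM}, in the form of \cite[Lemma~4.2 and Proposition~4.5]{BLY}. The complex $X_{\leq5}(\widetilde G)$ is simply connected. The lifts of automorphisms of $G$ form a transitive group $\widehat\Gamma$ in which the deck group $\Gamma$ is normal. Let $\Phi:V(\widetilde G)\to\cH^*$ be the harmonic coordinate map, of dimension $k$. By Proposition~\ref{prop:uniform}, $\Theta(\widetilde G)\leq C$.

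The linear part $A_\gamma$ of $\gamma\in\widehat\Gamma$ permutes the at most $D$ extreme points of $\cB$. The elements acting by translations therefore form a subgroup of index at most $D!$. It has at most $D!$ orbits on the connected graph $\widetilde G$, so each orbit is $D!$-dense. By Lemma~\ref{lem:straight}, its set $T$ of translation vectors is $C$-dense in $\cH^*$.

Put $U=\sum_{\gamma\in\Gamma}\operatorname{im}(A_\gamma-I)$. Taking commutators and using normality, we see that $\Gamma$ contains an element translating by $(A_\gamma-I)t$ for every $\gamma\in\Gamma$ and $t\in T$. At most $k$ of the summands suffice to span $U$, and $\|A_\gamma-I\|\leq2$. Hence every vector of $U$ is within $C$ of the vector of some translation in $\Gamma$.

Modulo $U$, each $\gamma\in\Gamma$ acts as translation by $\gamma(0)$. Thus $\Lambda_0=\Gamma(0)+U$ is a subgroup of $\cH^*$. For each $p$, the orbit $\Gamma p$ is contained in $p+\Lambda_0$ and is $C$-dense there.

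It follows that $\Phi$ descends to a $1$-Lipschitz map
\[
\varphi:V(G)\to\cH^*/\overline{\Lambda_0}
\]
with $(2k+1)$-dense image. Since $d_G$ is the distance between $\Gamma$-orbits in $\widetilde G$, this map decreases distances by at most $\Theta(\widetilde G)+C$.

Finally, the identity component $U'$ of the closed subgroup $\overline{\Lambda_0}$ is a linear subspace, and $\Lambda=\overline{\Lambda_0}/U'$ is discrete in $\cH^*/U'$. The unit ball of the quotient norm is the image of $\cB$, so it has at most $D$ extreme points. The target of $\varphi$ has the required form.
\end{proof}

\section{Examples and a quasi-isometry problem}\label{sec:examples}

\subsection{Lattices and the half-line}

Cayley graphs of abelian groups have nonnegative curvature, since translation couples the walks at constant distance. The lattice $\Z^k$ attains the bound $k=D/2$ in both theorems. Products of long cycles show that the quotient by $\Lambda$ is needed in Theorem~\ref{thm:torus}.

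The half-line has nonnegative curvature by \eqref{eq:kappa}, and it rescales to $[0,\infty)$. Hence unimodularity cannot be omitted from Theorem~\ref{thm:euclid}.

\subsection{An aperiodic example}

On $\Z\times\{0,1\}$, join all pairs of vertices in consecutive layers. Within each layer, add the remaining edge independently with probability $1/2$. Rooted uniformly in layer zero, this graph is unimodular, and almost surely it is not quasi-transitive.

An edge within a layer has curvature $6/5$. Let $x,y$ lie in consecutive layers, and let $x',y'$ be the other vertices of those layers. For $h\in\Lip_1$ with $h(x)=0$ and $h(y)=1$, put $s=h(x')\geq0$ and $t=1-h(y')\geq0$. The Lipschitz constraints give
\[
\Delta h(x)\geq\frac{2s-t}{d_x},\qquad\Delta h(y)\leq\frac{s-2t}{d_y}.
\]
Since $d_x,d_y\in\{4,5\}$, we have $\kappa(x,y)\geq0$. Theorem~\ref{thm:euclid} thus covers graphs with no cocompact group action.

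\subsection{A quasi-isometry problem}

Our proof gives no explicit value of $C(D)$ in Theorem~\ref{thm:torus}, because Proposition~\ref{prop:uniform} uses compactness. In the unimodular setting we have proved a sublinear error, and we do not know whether it is always bounded.

\begin{problem}
Under the hypotheses of Theorem~\ref{thm:euclid}, is
\[
\sup_{x,y}\bigl(d(x,y)-\|\Phi(x)-\Phi(y)\|\bigr)
\]
almost surely finite? In particular, is $G$ quasi-isometric to $\Z^k$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AL}
D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem{ATW}
M.~Arnaudon, A.~Thalmaier, and F.-Y.~Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. \textbf{130} (2006), 223--233.

\bibitem{BCH}
S.~Bai, H.~Cheng, and B.~Hua, \emph{Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth}, 2026, arXiv:2612.08697.

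\bibitem{BLY}
S.~Bai, J.~Li, and S.-T.~Yau, \emph{A sharp curvature threshold for GLMY path homology}, 2026, arXiv:2608.23187.

\bibitem{BB}
C.~Brena and E.~Bru\`e, \emph{Ollivier--Ricci curvature on groups of polynomial growth}, 2026, arXiv:2608.14232.

\bibitem{BHM}
C.~Brena, T.~Hutchcroft, and F.~M\"unch, \emph{Transitive graphs of non-negative Ollivier--Ricci curvature have polynomial growth}, 2026, arXiv:2512.03968v2.

\bibitem{CC}
J.~Cheeger and T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem{CCM}
J.~Cheeger, T.~H.~Colding, and W.~P.~Minicozzi~II, \emph{Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature}, Geom. Funct. Anal. \textbf{5} (1995), 948--954.

\bibitem{dlST}
M.~de~la~Salle and R.~Tessera, \emph{Characterizing a vertex-transitive graph by a large ball}, J. Topol. \textbf{12} (2019), 705--743.

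\bibitem{HM}
M.~Hehl and F.~M\"unch, \emph{Betti number estimates for non-negatively curved graphs}, 2025, arXiv:2503.11222.

\bibitem{JMR}
J.~Jost, F.~M\"unch, and C.~Rose, \emph{Liouville property and non-negative Ollivier curvature on graphs}, 2019, arXiv:1903.10796.

\bibitem{Kallenberg}
O.~Kallenberg, \emph{Foundations of modern probability}, second ed., Springer, New York, 2002.

\bibitem{LLY}
Y.~Lin, L.~Lu, and S.-T.~Yau, \emph{Ricci curvature of graphs}, Tohoku Math. J. (2) \textbf{63} (2011), 605--627.

\bibitem{MS}
F.~M\"unch and J.~Salez, \emph{Mixing time and expansion of non-negatively curved Markov chains}, J. \'Ec. polytech. Math. \textbf{10} (2023), 575--590.

\bibitem{MW}
F.~M\"unch and R.~K.~Wojciechowski, \emph{Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds}, Adv. Math. \textbf{356} (2019), 106759.

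\bibitem{Ollivier}
Y.~Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. \textbf{256} (2009), 810--864.

\bibitem{Salez}
J.~Salez, \emph{Sparse expanders have negative curvature}, Geom. Funct. Anal. \textbf{32} (2022), 1486--1513.

\bibitem{SW}
P.~M.~Soardi and W.~Woess, \emph{Amenability, unimodularity, and the spectral radius of random walks on infinite graphs}, Math. Z. \textbf{205} (1990), 471--486.

\bibitem{Harmonic}
\emph{Harmonic functions on graphs with nonnegative Ollivier--Ricci curvature}, preprint, 2026, arXiv:2612.13096.

\bibitem{Sharp}
\emph{Sharp growth exponents for graphs with nonnegative Lin--Lu--Yau curvature}, preprint, 2026, arXiv:2612.33406.

\end{thebibliography}

\end{document}
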